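# NTP₂ henselian valued fields beyond the Kaplansky condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a separably tame valued field, of any characteristic and any degree of imperfection, is NTP₂ if and only if its residue field is. This removes the Kaplansky condition from the NTP₂ transfer theorem of Jahnke and Simon and proves one direction of a conjecture of Anscombe and Boissonneau. We also compute the burden of every tame field; in particular, $\mathbb F_q((t^{\mathbb Q}))$ is inp-minimal. The other direction of the conjecture is false: there is an inp-minimal perfect henselian field with defect.

## 1. Introduction

### Known results

Jahnke and Simon [JS, Theorem 3.3 and the remark after it] proved that NIP and NTP₂ transfer from the residue field and value group to a separably algebraically maximal Kaplansky field of finite degree of imperfection. Their proof uses a method of Chernikov and Hils [CH].

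Anscombe and Jahnke [AJ] removed the restriction on the degree of imperfection and classified NIP henselian valued fields relative to their residue fields. Boissonneau [B2] extended this classification to NIP$_n$. For these properties the Kaplansky condition cannot be dropped. For example, $\mathbb F_p((t^{\mathbb Q}))$ has the independence property [KSW].

For NTP₂, the best previous results are as follows.

- Transfer holds in residue characteristic 0 [Ch]. In positive characteristic it is known for separably algebraically maximal Kaplansky fields (see [AB, §5]).
- Touchard [T], extending [CS], computed the burden of henselian fields of residue characteristic 0, of algebraically maximal Kaplansky fields, and of unramified henselian fields with perfect residue field.
- An NTP₂ field of characteristic $p$ has finitely many Artin–Schreier extensions [CKS]. Its nontrivial valuations are therefore semitame [K5, B1].

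Anscombe and Boissonneau [AB, Conjecture 5.4] conjecture that a henselian valued field of positive characteristic is NTP₂ if and only if it is tame and its residue field is NTP₂. For imperfect fields one must read "separably tame", since separably closed valued fields are NIP. Their paper leaves open even the case of $\mathbb F_q((t^{\mathbb Q}))$, where they prove NTP₂ for an additive fragment.

### New results

A henselian field is *(separably) tame* if its (separable) algebraic closure is a tame extension. Separably algebraically maximal Kaplansky fields are separably tame.

**Theorem A.** *A separably tame valued field is NTP₂ if and only if its residue field is NTP₂. If the residue field and the value group each carry extra structure, the valued field is NTP₂ if and only if both of them are.*

The method also handles fields with defect. Call a nontrivially valued henselian field $(K,v)$ of residue characteristic $p>0$ **nearly tame** if $K$ is perfect, $vK$ is $p$-divisible, and the following holds:

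> For every finite Galois extension $L/K$ and every $0<\epsilon\in vK$, there is $d\in L$ with $\mathrm{Tr}_{L/K}(d)=1$ and $v(d)>-\epsilon$.

This trace condition comes from the theory of deeply ramified fields [CG]. A field is *bounded* if it has finitely many separable extensions of each degree. We write $\mathrm{RV}(K)=K^\times/(1+\mathfrak m)$.

**Theorem B.** *Let $(K,v)$ be nontrivially valued of residue characteristic $p>0$. Suppose that it is tame, or that it is nearly tame and bounded. Allow arbitrary extra relations on $\mathrm{RV}(K)$. Then for every cardinal $\kappa$, there is an inp-pattern of depth $\kappa$ in one field variable if and only if the structure $\mathrm{RV}(K)$ has one in one variable. In particular,*
$$\mathrm{bdn}(K)=\mathrm{bdn}(\mathrm{RV}(K)).$$

Suppose the extra structure, if any, lives on $k=Kv$ and $\Gamma=vK$ separately. Touchard's theorem on pure exact sequences [T, §2] computes the right-hand side and gives
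$$\mathrm{bdn}(K)=\max_{n\ge0}\bigl(\mathrm{bdn}(k^\times/k^{\times n})+\mathrm{bdn}(n\Gamma)\bigr).\tag{1}$$
For example, $\mathbb F_q((t^{\mathbb Q}))$ has burden 1, that is, it is inp-minimal.

**Theorem C.**

1. *A bounded henselian valued field of characteristic $p$ with nontrivial archimedean value group is NTP₂ if and only if its residue field is.*
2. *An algebraic extension of $\mathbb F_p((t))$ is NTP₂, as a field or as a valued field, if and only if it is bounded.*
3. *There is an inp-minimal perfect henselian valued field of characteristic $p$ with an immediate Galois extension of degree $p$.*

Thus the "if" direction of the conjecture is true, and the "only if" direction is false even for perfect fields. We do not claim a classification of all NTP₂ henselian fields.

**Method.** We first prove a Galois-equivariant embedding theorem (§4), analogous to the embedding lemma for PAC fields [FJ]. Its proof uses generic types of balls, as in [HHM], and the idea of Jahnke and Kartas [JK] of passing to a tame coarsening. A sunflower argument on Galois $p$-extensions then shows that definable sets meeting a ball far from their parameters have many common points (§5). The reduction to RV in §6 follows the general strategy of [CS, T]. Imperfect fields are treated in §7.

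## 2. Preliminaries

An *inp-pattern of depth* $\kappa$ consists of formulas $\varphi_i(x,b_{ij})$, for $i<\kappa$ and $j<\omega$, such that row $i$ is $k_i$-inconsistent for some finite $k_i$ and every path is consistent. The *burden* is the supremum of the depths of patterns in a single variable. A theory is NTP₂ if and only if these depths are bounded [Ch].

We use two standard consequences of Ramsey's theorem. First, the rows may be taken mutually indiscernible and indexed by any infinite linear order. Second, if the rows are mutually indiscernible over $A$, then any small tuple has an $A$-conjugate $m$ such that they are mutually indiscernible over $Am$.

Monster models are taken special, so their reducts and sorts are also saturated and strongly homogeneous over small sets.

In §§2–7 all valued fields have residue characteristic $p>0$. We write $\bar K$ for the algebraic closure, $K^h$ for the henselization, and $G_K=\mathrm{Aut}(\bar K/K)$. We regard $\mathrm{RV}(K)$ as the exact sequence
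$$1\to Kv^\times\to \mathrm{RV}(K)\to vK\to0,$$
with the field structure on $Kv$ and the order on $vK$. Embeddings respect this structure. If $v(a+b)=\min(va,vb)$, then $\mathrm{rv}(a+b)$ is determined by $\mathrm{rv}(a)$ and $\mathrm{rv}(b)$, compatibly with embeddings. The group $\mathrm{RV}(K)$ has no $p$-torsion, so $\mathrm{RV}(\bar K)$ is uniquely $p$-divisible.

We use the following known facts.

**(F1)** [EP, Ch. 5; K3] For henselian $K$, the map $G_K\to\mathrm{Aut}(\mathrm{RV}(\bar K)/\mathrm{RV}(K))$ is onto. Its kernel, the wild inertia group, is pro-$p$. The field $K$ is tame if and only if it is perfect and this kernel is trivial. In that case $vK$ is $p$-divisible and $Kv$ is perfect.

**(F2)** [K1, Theorem 24; K3] Let $N$ be tame and $F/N$ a valued field extension. If $Nv$ is existentially closed in $Fv$ and $vN$ is existentially closed in $vF$, then $N$ is existentially closed in $F$.

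**(F3)** Let $A$ be an algebraically closed valued field and $E/A$ a finitely generated extension of transcendence degree 1. Then $E^h$ is a finite unramified extension of $A(z)^h$ for some $z\in E^h$.

For immediate $E/A$ this is henselian rationality [K4]. Otherwise, choose $z$ so that its value generates $vE/vA$, or so that its residue is a separating transcendence basis of $Ev/Av$. The claim follows because $A(z)^h$ is defectless, by the generalized stability theorem [K2].

**(F4)** The theory ACVF eliminates quantifiers (Robinson). A 1-type over a model is determined by the balls it lies in.

**(F5)** [CKS, Theorem 3.1] A field of characteristic $p$ definable in an NTP₂ theory has finitely many Galois extensions of degree $p$.

**Lemma 2.1.** *Let $E$ be henselian, $\Omega$ algebraically closed, and $\rho:\mathrm{RV}(E)\to\mathrm{RV}(\Omega)$ an embedding. Then $\rho$ extends to $\mathrm{RV}(\bar E)$. The image of any extension consists of the elements having a positive power in $\overline{\rho(Ev)}^{\times}\cdot\rho(\mathrm{RV}(E))$. Any two extensions differ by an element of $G_E$.*

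*Proof.* Extend $\rho$ to the field $\overline{Ev}$, and hence to the group $\overline{Ev}^{\times}\mathrm{RV}(E)$. Since $\mathrm{RV}(\Omega)$ is divisible, this extends to a homomorphism on $\mathrm{RV}(\bar E)$. On value groups it induces the unique extension to the divisible hull, so it is an embedding.

The image of any extension is divisible and contains all roots of unity, which gives its description. The last assertion now follows from (F1). ∎

**Lemma 2.2.**

(a) *A perfect henselian field is tame if and only if each finite Galois extension has an integral element of trace 1.*

(b) *The nearly tame fields form an elementary class. It contains the nontrivially valued tame fields, and the perfect henselian fields of characteristic $p$ with nontrivial archimedean value group.*

(c) *If $(K,v)$ is nearly tame and $w$ is a proper coarsening of $v$ of residue characteristic $p$, then $(K,w)$ is tame.*

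*Proof.* (a) Let $L/K$ be finite Galois with inertia group $I$, and let $d\in\mathcal O_L$. If $L/K$ is tame, the residue of $\mathrm{Tr}(d)$ is $|I|\,\mathrm{Tr}_{Lv/Kv}(dv)$, which is nonzero for suitable $d$. Divide such a $d$ by its trace. Conversely, if the wild inertia group $P$ of $L/K$ is nontrivial, then $\sum_{\sigma\in P}\sigma d\equiv|P|d\equiv0$ modulo $\mathfrak m_L$. Hence $\mathrm{Tr}(d)\ne1$.

(b) Finite extensions and their valuations are uniformly interpretable, so the class is elementary. It contains the tame fields by (a). In a perfect field of characteristic $p$, if $d$ has trace 1 then so does $d^{1/p^n}$. This proves the last assertion.

(c) Take $\epsilon$ in the convex subgroup corresponding to $w$ and apply (a). ∎

**Lemma 2.3.** *Let $K$ be perfect and henselian with $p$-divisible value group.*

(a) *If $s\in vK$ and $s<\beta\in v\bar K$, then $(s,\beta)\cap vK$ is infinite.*

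(b) *If $A\subseteq\bar K$ is a $G_K$-invariant subfield and $u\in K\setminus A$, then $v(u-A)\cap vK$ is cofinal in $v(u-A)$.*

*Proof.* (a) Choose $m>0$ with $m\beta\in vK$, and use $s+m(\beta-s)/p^n$ for large $n$.

(b) Let $a\in A$, and let $L/K$ be a finite Galois extension containing $a$. By Schur–Zassenhaus, its inertia group is $P\rtimes I'$, where $P$ is a $p$-group and $p\nmid|I'|$. Put $a'=|I'|^{-1}\sum_{\sigma\in I'}\sigma a\in A$. Then $v(u-a')\ge v(u-a)$. The field $L^{I'}$ contains $a'$ and has $p$-power degree over the inertia field. Its value group is therefore $vK$. ∎

## 3. Generic lifts

Fix the following data:

- a nontrivially valued perfect henselian field $N$;
- an algebraically closed subfield $A\subseteq\bar N$;
- a henselian extension $E/A$ of transcendence degree 1;
- an embedding $\rho:\mathrm{RV}(E)\to\mathrm{RV}(\bar N)$ over $\mathrm{RV}(A)$.

Let $\Omega\supseteq\bar N$ be a monster model of ACVF. A **lift** of $\rho$ is a field embedding $g:E\to\Omega$ over $A$ with $\mathrm{rv}\circ g=\rho\circ\mathrm{rv}$.

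For $z\in E\setminus A$ put
$$D_z=\bigcap_{a\in A}\{u\in\Omega:\mathrm{rv}(u-a)=\rho(\mathrm{rv}(z-a))\}.\tag{2}$$
These open $\bar N$-balls are nested. Indeed, if $v(z-a')\le v(z-a)$, the sum $(z-a)+(a-a')$ can be computed in RV. Let $S_z$ be the set of their radii. For any $u_0\in D_z$ we have
$$D_z=\{u:v(u-u_0)>S_z\}.$$

*Every $u\in D_z$ equals $g(z)$ for some lift $g$.* Since polynomials over $A$ split, $z\mapsto u$ defines an embedding of $A(z)$ that induces $\rho$. Extend it to a valued field embedding of $\bar E$, and correct it by an element of $G_{A(z)^h}$ using Lemma 2.1.

Count singletons as closed balls of radius $\infty$. A small family of closed subballs never covers $D_z$. To see this, note that each lies in $\{v(u-u_0)\ge\gamma\}$ for some $\gamma>S_z$, and by saturation there is a value above $S_z$ and below all these $\gamma$.

Call $u\in D_z$ **generic** if it lies in no closed $\bar N$-ball contained in $D_z$. Generic elements exist. They all have the same type over $\bar N$, because an $\bar N$-ball contains a generic element exactly when it contains $D_z$.

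Suppose $u$ is generic and $u_0\in D_z\cap\bar N$. Then $v(u-u_0)$ realizes the cut of $v\bar N$ immediately above $S_z$, and so
$$\mathrm{RV}(\bar N(u))=\mathrm{RV}(\bar N)\times\langle\mathrm{rv}(u-u_0)\rangle.\tag{3}$$

Fix $x\in E\setminus A$. Call a lift $g$ *generic* if $g(x)$ is generic in $D_x$, and put
$$L_g=\bar N(gx)^h\cdot g(E).$$
This is the henselization of $\bar N\cdot g(E)$.

**Lemma 3.1.**

(a) *Any two generic lifts are conjugate under $\mathrm{Aut}(\Omega/\bar N)$.*

(b) *Every finite subextension of $L_g/\bar N(gx)^h$ has $p$-power degree.*

*Proof.* (a) Let $g$ be generic. We first show that $g(z)$ is generic in $D_z$ for every $z\in E\setminus A$.

Suppose instead that $g(z)$ lies in a closed $\bar N$-ball $b\subseteq D_z$ of radius $\gamma$. Choose $0\ne P\in A[X,Z]$ with $P(x,z)=0$, and let $n=\deg_ZP$. The set
$$Y=\{u:\exists u'\in b\ \ P(u,u')=0\}$$
is $\bar N$-definable and contains $g(x)$. It therefore contains all generic elements of $D_x$. By compactness, $D_x\setminus Y$ is covered by finitely many closed subballs of $D_x$.

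Choose $z_0,\dots,z_n\in D_z$ with $v(z_i-z_j)<\gamma$ for $i\ne j$, and choose lifts $g_i$ with $g_i(z)=z_i$. The isomorphism $g_ig^{-1}$ fixes $A$ and $\rho(\mathrm{RV}(E))$. It extends to an automorphism $\theta_i$ of $\Omega$ that fixes $\gamma$. This is automatic if $\gamma=\infty$ or if $\gamma$ lies in the divisible hull of $v(gE)$. Otherwise, first extend the isomorphism by $t\mapsto t$, where $v(t)=\gamma$.

Each $\theta_i$ preserves $D_x$, so there is $u\in D_x\cap\bigcap_i\theta_iY$. Since $u\notin A$, the polynomial $P(u,Z)$ is nonzero. But it has a root in each of the $n+1$ disjoint balls $\theta_ib$, a contradiction.

Now let $g,g'$ be generic lifts, and let $e$ be a finite tuple from $E$ containing $x$. By (F3), $A(e)^h$ is unramified over $A(z)^h$ for some $z\in A(e)^h\subseteq E$. Both $g(z)$ and $g'(z)$ are generic. After composing $g'$ with an automorphism over $\bar N$, we may assume they are equal. Then $g$ and $g'$ agree on $A(z)^h$ and on the residue field of $A(e)^h$, so they agree on $A(e)^h$. Thus $g(e)\equiv_{\bar N}g'(e)$ for every $e$, which proves (a).

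(b) By Lemma 2.1, $\mathrm{RV}(\overline{A(gx)})\subseteq\mathrm{RV}(\bar N)$. Hence the absolute Galois group of $\bar N(gx)^h$ acts on $\overline{A(gx)}$ through the wild inertia group of $A(gx)^h$. That group is pro-$p$. ∎

A profinite group acts *continuously* on a valued field if it acts by valued field automorphisms and all stabilizers are open.

**Corollary 3.2.** *Suppose $A$ is $G_N$-invariant and $G_N$ acts continuously on $E$, extending its action on $A$. Suppose also that $x$ is fixed and $\rho$ is equivariant. If $g$ is a generic lift, then the action of $G_N$ on $\bar N$ extends to a continuous action on $L_g$ for which $g$ is equivariant. This action fixes $N(gx)^h$ pointwise.*

*Proof.* Extend $\sigma\in G_N$ to $\tilde\sigma\in\mathrm{Aut}(\Omega)$. Then $\tilde\sigma g\sigma^{-1}$ is a generic lift. By Lemma 3.1 there is $\theta\in\mathrm{Aut}(\Omega/\bar N)$ with $\theta\tilde\sigma g=g\sigma$.

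The automorphism $\theta\tilde\sigma$ acts as $\sigma$ on $\bar N$ and as $g\sigma g^{-1}$ on $g(E)$. These conditions determine its restriction to $L_g$, so we obtain a group action. An automorphism fixing a subfield pointwise also fixes its henselization pointwise. This gives continuity and the last assertion. ∎

## 4. Equivariant embeddings

In §§4–6, $\mathbb U$ is a monster model of a nearly tame field, with arbitrary extra relations on RV, and $G=G_{\mathbb U}$.

A **base field** is a small, algebraically closed, $G$-invariant subfield $A\subseteq\bar{\mathbb U}$. "Definable over $A$" means definable over $A\cap\mathbb U$. If $N\prec\mathbb U$, then $\mathbb U/N$ is regular, so $G\to G_N$ is onto.

**Theorem 4.1.** *Let $A$ be a base field and $E/A$ a henselian extension of transcendence degree 1. Suppose the action of $G$ on $A$ extends to a continuous action on $E$. Then every equivariant embedding $\rho:\mathrm{RV}(E)\to\mathrm{RV}(\bar{\mathbb U})$ over $\mathrm{RV}(A)$ is induced by an equivariant embedding $E\to\bar{\mathbb U}$ over $A$.*

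*Proof.* **Step 1: passing to a tame valuation.** Choose a small $N_0\prec\mathbb U$ such that $A\subseteq\bar N_0$, the image of $\rho$ lies in $\mathrm{RV}(\bar N_0)$, and the action on $E$ factors through $G_{N_0}$.

Choose $0<\epsilon\in v\mathbb U$ all of whose multiples lie below every positive element of $vN_0$. Take a small model $N_1\succ N_0$ with $\epsilon\in vN_1$. Let $w$ be the coarsening of $v$ on $N_1$ given by the convex subgroup generated by $\epsilon$. Then $v$ and $w$ have the same valuation ring on $N_0$, hence on $\bar N_0$.

Take small elementary extensions $(N_1,w)\prec(N,w)\prec(N^*,w)$ in the language expanded by $w$, with $N$ being $|N_0|^+$-saturated and $N^*$ being $|N|^+$-saturated. After forgetting $w$, we may assume $N^*\prec\mathbb U$. By Lemma 2.2, $(N,w)$ is tame.

We now apply §3 to $(N,w)$, viewing $\rho$ as a map into $\mathrm{RV}(\bar N_0)\subseteq\mathrm{RV}(\bar N,w)$. The orbits in $E$ are finite, so $E$ is algebraic over its fixed field. We may therefore choose $x\in E\setminus A$ fixed by $G$.

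**Step 2: $D_x$ meets $N$.** Let $b_a$ be the ball indexed by $a$ in (2), with $z=x$. For $\sigma\in G_N$, the ball $\sigma b_a=b_{\sigma a}$ meets $b_a$ and has the same radius. Hence $\sigma b_a=b_a$.

Take $u\in b_a\cap\bar N$. In a finite Galois extension of $N$ containing $u$, take a $w$-integral element $d$ of trace 1. Then
$$\mathrm{Tr}(du)-u=\sum_\sigma\sigma(d)(\sigma u-u),$$
so $\mathrm{Tr}(du)\in b_a\cap N$. By saturation there is $u_0\in D_x\cap N$.

**Step 3: descent.** Let $g$ be a generic lift. Let $G_N$ act on $L=L_g$ as in Corollary 3.2, with fixed field $F$. Then $L=F\otimes_N\bar N$ by Galois descent. The field $F$ is henselian, since it is algebraic over $N(gx)^h$.

Put $y_0=g(x)-u_0\in F$ and $\delta=w(y_0)$. By (3) and Lemma 3.1(b), we have $Lw=\bar Nw$, and $\mathrm{RV}(L)$ is $p$-power torsion modulo $\mathrm{RV}(\bar N)\times\langle\mathrm{rv}(y_0)\rangle$. Since $Nw$ is perfect, it follows that $Fw=Nw$.

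Let $y\in F^\times$. For some $n$ and $m$, the element $\mathrm{rv}(y^{p^n}y_0^{-m})$ lies in $\mathrm{RV}(\bar N)$ and is fixed by $G_N$. We claim that its value lies in $wN$. The torsion group $w\bar N/wN$ has no $p$-torsion, so its characters $\chi$ with values in $(\bar Nw)^\times$ separate points. By (F1), each map $r\mapsto\chi(wr)r$ is induced by an element of $G_N$. This proves the claim, and hence
$$wF\subseteq wN\oplus\mathbb Z[1/p]\delta.$$

The element $\delta$ realizes the cut of $w\bar N$ immediately above $S_x=w(u_0-A)$. By Lemma 2.3 and saturation, this cut is realized in the $p$-divisible group $wN^*$. So $wF$ embeds in $wN^*$ over $wN$, and $wN$ is existentially closed in $wF$. By (F2), $F$ embeds in $(N^*,w)$ over $N$.

Extend this embedding $\bar N$-linearly to $h:L\to\overline{N^*}$. Then $h$ is equivariant. It preserves $w$ because $F$ is henselian.

Finally, let $e\in E^\times$, and choose $e_0\in\bar N_0$ with $\mathrm{rv}(e_0)=\rho(\mathrm{rv}(e))$. Then $w(hg(e)/e_0-1)>0$, and hence $v(hg(e)/e_0-1)>0$. So $hg$ induces $\rho$. ∎

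**Proposition 4.2.** *Let $\tau$ be an automorphism of $\mathrm{RV}(\bar{\mathbb U})$ that restricts to an automorphism of $\mathrm{RV}(\mathbb U)$ with its extra structure. Let $\alpha$ be a continuous automorphism of $G$ with $\tau\sigma=\alpha(\sigma)\tau$ for all $\sigma\in G$. Let $f:A\to A'$ be an isomorphism of base fields such that*
$$f\sigma=\alpha(\sigma)f\quad(\sigma\in G),\qquad\mathrm{rv}\circ f=\tau\circ\mathrm{rv}.$$
*Then $f|_{A\cap\mathbb U}\cup\tau|_{\mathrm{RV}(\mathbb U)}$ is elementary.*

*Proof.* Each such $f$ gives a partial isomorphism of $\mathbb U$. We check that, for fixed $\tau$ and $\alpha$, these maps form a back-and-forth system.

Given $c\in\mathbb U\setminus A$, regard $E=\overline{A(c)}$ as an extension of $A'$ through $f^{-1}$, and let $\sigma$ act on it as $\alpha^{-1}(\sigma)$. Theorem 4.1, with $\rho=\tau|_{\mathrm{RV}(E)}$, extends $f$ to $E$. The other direction is symmetric. ∎

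**Corollary 4.3.** *Let $X\subseteq\mathbb U$ be definable over a base field $A$, and let $c\in X\setminus A$. There is a $G$-invariant finite Galois extension $E$ of $A(c)^h$ such that $g(c)\in X$ for every equivariant embedding $g:E\to\bar{\mathbb U}$ over $A$ with $\mathrm{rv}\circ g=\mathrm{rv}$.*

*Proof.* For embeddings defined on all of $\overline{A(c)}$, the conclusion is Proposition 4.2 with $\tau$ and $\alpha$ the identity.

An equivariant map sends $e$ into $\mathbb U(e)$. So the unknown $g(e)$ can be coded by finitely many variables ranging over $\mathbb U$. In these variables, the conditions that $g$ is a homomorphism over $A$, is equivariant, and preserves rv form a small partial type. By compactness, finitely many of these conditions imply $g(c)\in X$.

The elements they mention lie in the perfect hull of some $G$-invariant finite Galois extension $E$ of $A(c)^h$. An embedding of $E$ as in the statement extends to the perfect hull with the same properties, because RV has no $p$-torsion. ∎

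**Corollary 4.4.** *If $\mathbb U$ is tame or bounded, every definable subset of $\mathrm{RV}(\mathbb U)^n$ is definable in the structure $\mathrm{RV}(\mathbb U)$.*

*Proof.* Fix a small $N\prec\mathbb U$. By compactness it suffices to show that $\mathrm{id}_N\cup\tau$ is elementary for every automorphism $\tau$ of the structure $\mathrm{RV}(\mathbb U)$ over $\mathrm{RV}(N)$.

By Lemma 2.1, $\tau$ extends to an automorphism of $\mathrm{RV}(\bar{\mathbb U})$. By the same lemma, after composing with an element of $G$ we may assume that this extension fixes $\mathrm{RV}(\bar N)$. We apply Proposition 4.2 to $f=\mathrm{id}_{\bar N}$, so it remains to find $\alpha$.

Suppose $\mathbb U$ is tame. By (F1), $G=\mathrm{Aut}(\mathrm{RV}(\bar{\mathbb U})/\mathrm{RV}(\mathbb U))$, with the topology of pointwise convergence. Put $\alpha(\sigma)=\tau\sigma\tau^{-1}$. Then $\alpha(\sigma)$ and $\sigma$ agree on $\mathrm{RV}(\bar N)$. They therefore agree on $\bar N$, since $N$ is tame.

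Suppose $\mathbb U$ is bounded. Then $\bar{\mathbb U}=\bar N\mathbb U$. For an automorphism of a finite Galois extension of $N$, acting trivially on RV is a first-order condition. So an element of $G$ that is trivial on $\mathrm{RV}(\bar N)$ is trivial on $\mathrm{RV}(\bar{\mathbb U})$. By (F1), the commutator $\tau\sigma\tau^{-1}\sigma^{-1}$ is induced by such an element. Hence $\tau$ commutes with $G$, and we take $\alpha=\mathrm{id}$. ∎

## 5. Definable sets meeting a ball

Call $\mathbb U$ **$p$-bounded** if each of its finite extensions has finitely many Galois extensions of degree $p$. In that case, for $N\prec\mathbb U$, every open subgroup of $G_N$ has finitely generated maximal pro-$p$ quotient.

**Proposition 5.1.** *Assume $\mathbb U$ is $p$-bounded. Let*
$$D=\{u\in\bar{\mathbb U}:v(u-u_0)>\beta\},\qquad u_0\in\mathbb U,\quad\beta\in v\bar{\mathbb U}.$$
*Let $J$ be a small uncountable set. For $j\in J$, let $X_j\subseteq\mathbb U$ be definable over a base field $A_j$, with*
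$$X_j\cap D\ne\emptyset,\qquad A_j\cap D=\emptyset.$$
*Then some point of $\mathbb U$ lies in $X_j$ for infinitely many $j$.*

*Proof.* Put $S_j=v(u_0-A_j)$, so $S_j\le\beta$.

**Step 1: we may assume $\max S_j=\beta$ for all $j$.** If this holds for uncountably many $j$, shrink $J$. Otherwise shrink $J$ so that $S_j<\beta$ for all $j$. By Lemma 2.3 and saturation, there is $\beta'\in v\mathbb U$ with
$$S_j<\beta'<\beta\quad\text{and}\quad\beta'\notin v\overline{A_j(u_0)}\qquad\text{for all }j.$$

Choose $a\in\mathbb U$ with $v(a-u_0)=\beta'$, and put $A_j'=\overline{A_j(a)}$. For $e\in A_j$ we have $v(a-e)=v(u_0-e)$. Hence $vA_j'=v\overline{A_j(u_0)}$, which does not contain $\beta'$.

No $e\in A_j'$ satisfies $v(u_0-e)>\beta'$, since this would give $v(a-e)=\beta'$. So $\max v(u_0-A'_j)=\beta'$. Replace $\beta$ by $\beta'$ and $A_j$ by $A_j'$. This only enlarges $D$.

**Step 2: Galois $p$-extensions of a common field.** Choose $c_j\in X_j\cap D$, and let $E_j/A_j(c_j)^h$ be given by Corollary 4.3. Choose a small $N\prec\mathbb U$ such that $\bar N$ contains $u_0$ and all the $E_j$.

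Apply §3 to each $E_j/A_j$, with $\rho$ the inclusion and $x=c_j$. By Step 1, all the sets $D_{c_j}$ equal $\{u\in\Omega:v(u-u_0)>\beta\}$. Fix a generic element $\xi$ of this ball, and lifts $g_j:E_j\to\Omega$ with $g_j(c_j)=\xi$. Put
$$F=N(\xi)^h,\qquad\tilde F=\bar N(\xi)^h=F\bar N,\qquad L_j=\tilde F\cdot g_j(E_j).$$

By Lemma 3.1(b), $L_j/\tilde F$ is a finite Galois $p$-extension. Corollary 3.2 gives continuous actions $s_j:G_N\to\mathrm{Aut}(L_j/F)$ that extend the action on $\bar N$ and make $g_j$ equivariant. It follows that $\mathrm{Gal}(\tilde F/F)=G_N$ and that each $L_j/F$ is Galois.

**Step 3: a sunflower.** Since $J$ is uncountable, we may pass to an infinite subset on which $[L_j:\tilde F]$ is constant. Choose an extension $C/\tilde F$ of maximal degree among those contained in $L_j$ for infinitely many $j$. Keep only those $j$.

We recursively choose distinct $j_1,j_2,\dots$ with
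$$L_{j_{n+1}}\cap(L_{j_1}\cdots L_{j_n})=C.$$
This is possible because the compositum has only finitely many subfields properly containing $C$, and each of them lies in $L_j$ for only finitely many $j$. The fields $L_{j_n}$ are Galois over $C$, so they are linearly disjoint over $C$. Moreover, $C=L_{j_1}\cap L_{j_2}$ is Galois over $F$.

**Step 4: gluing the actions.** Each $s_{j_n}$ restricts to a continuous section of $\mathrm{Gal}(C/F)\to G_N$. The kernel $P$ of this map is a finite $p$-group.

There are only finitely many such sections. Indeed, fix one section $s$ and an open subgroup $H\le G_N$ such that $s(H)$ centralizes $P$. Any section $s'$ is determined by its values on coset representatives of $H$ and by the continuous homomorphism
$$H\to P,\qquad\sigma\mapsto s'(\sigma)s(\sigma)^{-1}.$$
By $p$-boundedness there are finitely many such homomorphisms.

Pass to an infinite set $J_0\subseteq\{j_1,j_2,\dots\}$ on which the $s_j$ agree on $C$. By linear disjointness, they glue to a continuous action of $G_N$ on the compositum $L$ of the $L_j$, $j\in J_0$. This action preserves the valuation, since $L$ is algebraic over the henselian field $F$.

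**Step 5: embedding.** Choose $t\in\mathbb U$ whose value realizes the cut of $v\bar N$ immediately above $\beta$. This is possible by Lemma 2.3, which also shows that $\beta\in vN$. The assignment $\xi\mapsto u_0+t$ induces an equivariant embedding $\mathrm{RV}(\tilde F)\to\mathrm{RV}(\bar{\mathbb U})$ over $\mathrm{RV}(\bar N)$.

The residue field of $\tilde F$ is algebraically closed and $L/\tilde F$ is a pro-$p$ extension. So $\mathrm{RV}(L)/\mathrm{RV}(\tilde F)$ is $p$-power torsion. By unique $p$-divisibility, the embedding extends uniquely, and hence equivariantly, to $\mathrm{RV}(L)$.

Theorem 4.1 now gives an equivariant valued field embedding $h:L\to\bar{\mathbb U}$ over $\bar N$. For $j\in J_0$, the map $hg_j:E_j\to\bar{\mathbb U}$ is equivariant, fixes $A_j$, and preserves rv. By the choice of $E_j$, we get $h(\xi)\in X_j$ for all $j\in J_0$. ∎

## 6. Burden

**Theorem 6.1.** *Assume $\mathbb U$ is $p$-bounded. If there is an inp-pattern of depth $\kappa$ in one field variable, then there is one in one RV-variable, using formulas of the full language.*

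*Proof.* Since RV is infinite, we may assume $\kappa\ge2$. Let the pattern be
$$X_{ij}=\varphi_i(\mathbb U,b_{ij}),\qquad i<\kappa,\quad j\in[-1,1]\subseteq\mathbb R,$$
where the $b_{ij}$ are tuples of field elements and the rows are mutually indiscernible. Let $A_{ij}$ be the algebraic closure of the field generated by $b_{ij}$. Choose $c\in\bigcap_iX_{i0}$.

**Step 1.** *For each $i$ and each $a\in A_{i0}$, there is $e\in A_{i,-1}\cup A_{i,1}$ with $v(c-e)\ge v(c-a)$.*

Choose an integer polynomial $P$ such that $P(Y,b_{i0})$ is nonzero and vanishes at $a$. Let $Z_j$ be the set of roots of $P(Y,b_{ij})$ in $\bar{\mathbb U}$, and put $d_j(u)=\max_{z\in Z_j}v(u-z)$. If the claim fails, then
$$d_0(c)>\beta:=\max(d_{-1}(c),d_1(c)).$$
Let $D=\{u\in\bar{\mathbb U}:v(u-c)>\beta\}$. Every $u\in D$ satisfies
$$d_0(u)>\beta=\max(d_{-1}(u),d_1(u)).\tag{4}$$

The ball $D$ contains a point of $Z_0$, and by (4) it is determined by that point and $Z_{\pm1}$. Hence $D\cap\mathbb U$ has finitely many conjugates over row $i$. Fix $i'\ne i$. Row $i'$ is indiscernible over the imaginary algebraic closure of row $i$, and $c\in D\cap X_{i'0}$. So $D$ meets every $X_{i'j}$.

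We show that $D$ misses every $A_{i'j}$. Otherwise, let $Z'$ be the root set of a nonzero polynomial over $b_{i'j}$ that has a root in $D$. By (4), (F4) and indiscernibility, for all $j_1<j_2<j_3$ there is $u\in Z'$ with
$$d_{j_2}(u)>\max(d_{j_1}(u),d_{j_3}(u)).$$
By Ramsey's theorem, one $u$ works for all triples from some $j_1<j_2<j_3<j_4$. Then $d_{j_2}(u)>d_{j_3}(u)>d_{j_2}(u)$, which is absurd.

Proposition 5.1 now contradicts the inconsistency of row $i'$. This proves the claim.

From now on, let $j$ range over $(-1,1)$. Choose a small model $M$ that contains all the $b_{i,\pm1}$ and over which the rows are mutually indiscernible. Note that $c$ lies in no model over which the rows are indiscernible, since it would then satisfy an entire row.

**Step 2.** *There are a small model $M'\supseteq M$ over which the rows are mutually indiscernible, and $a\in\overline{M'}$, such that*
$$v(c-a)\ge v(c-e)\ \text{ for all }e\in\bar M,\qquad\mathrm{rv}(c-a)\in\mathrm{RV}(\mathbb U).$$

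If $f$ is the minimal polynomial of $e\in\bar M$ over $M$, then $f$ is irreducible over $\mathbb U$. So $v(u-e)=v(f(u))/\deg f$ for all $u\in\mathbb U$.

Suppose first that $v(c-\bar M)\subseteq v\bar M$. Choose $a\equiv_Mc$ and a model $M'\supseteq Ma$ over which the rows are mutually indiscernible. Then $v(a-e)=v(c-e)$ for all $e\in\bar M$, and both assertions follow.

Otherwise, take $M'=M$ and $a\in\bar M$ with $v(c-a)\notin v\bar M$. For $e\in\bar M$ we have $v(c-e)=\min(v(c-a),v(a-e))$. A maximum of $v(\mathbb U-a)$ would lie in $v\bar M\cup\{\infty\}$, by elementarity. So there is $a'\in\mathbb U$ with $v(a'-a)>v(c-a)$. Then $\mathrm{rv}(c-a)=\mathrm{rv}(c-a')\in\mathrm{RV}(\mathbb U)$.

**Step 3.** Put $r=\mathrm{rv}(c-a)$. For $s\in\mathrm{RV}(\mathbb U)$, let
$$D(s)=\{u\in\bar{\mathbb U}:\mathrm{rv}(u-a)=s\}.$$
By Steps 1 and 2, the open ball $D(r)$ meets $X_{i0}$ and misses $A_{i0}$, for every $i$.

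Write $q_i(y,b_{i0})=\mathrm{tp}(r/M'b_{i0})$. Suppose some $r'$ realizes $\bigcup_jq_i(y,b_{ij})$. For each $j$, some automorphism of $\mathbb U$ over $M'$ sends $(r,b_{i0})$ to $(r',b_{ij})$. By regularity it extends to an automorphism of $\bar{\mathbb U}$ fixing $\overline{M'}$. So $D(r')$ meets every $X_{ij}$ and misses every $A_{ij}$. By Proposition 5.1, this contradicts the inconsistency of row $i$.

Hence each $q_i$ contains a formula whose instances along row $i$ are $k$-inconsistent for some $k$. The first column of these formulas is realized by $r$, so every path is consistent by mutual indiscernibility. This is the required pattern. ∎

**Proof of Theorem B.** A pattern in RV pulls back to the field along rv. For the converse, pass to a monster model $\mathbb U$. It is tame if $K$ is tame, and bounded if $K$ is bounded.

If the residue field has TP₂, then RV has patterns of every depth, and we are done. Otherwise $\mathbb U$ is $p$-bounded. This is clear in the bounded case. In the tame case, every Galois extension of degree $p$ of a finite extension of $\mathbb U$ is unramified, so (F5) applies to the finite extensions of the residue field.

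Theorem 6.1 now gives a pattern in one RV-variable, in which the sets in each row are conjugate. By Corollary 4.4, the sets in each row are therefore instances of a single formula of the structure RV. ∎

**Corollary 6.2.** *Let $K$ be as in Theorem B, with extra structure only on $Kv$ and $vK$ separately. Then $K$ is NTP₂ if and only if both are.*

*Proof.* In an $\aleph_1$-saturated model the pure exact sequence defining RV splits. So RV is interpretable in the disjoint union of the residue field and the value group, which is NTP₂ when both are. Apply Theorem B. The converse holds by interpretability. ∎

## 7. Imperfect fields

**Proposition 7.1.** *Let $K$ be a valued field of characteristic $p$ that is dense in its perfect hull $K'$. Allow extra relations on $\mathrm{RV}(K)=\mathrm{RV}(K')$. If $K'$ is nearly tame and NTP₂, then $K$ is NTP₂.*

*Proof.* Let $(\mathbb V,\mathbb K)$ be a monster model of a Skolemization $T$ of the pair $(K',K)$. Then $\mathbb K$ is dense and relatively separably closed in $\mathbb V$, and §4 applies to $\mathbb V$. The terms "$\mathbb V$-elementary" and "$\mathbb K$-elementary" refer to the original language of valued fields with its extra relations.

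Call a small subfield $A\subseteq\mathbb K$ *good* if $\mathbb K/A$ is separable and, when $[\mathbb K:\mathbb K^p]$ is finite, $A$ contains a $p$-basis of $\mathbb K$. Small elementary submodels are good. We use the following observation.

> (∗) Let $A\subseteq N$ be good, and let $A\subseteq B\subseteq\mathbb K$ be small. If a $p$-basis $S$ of $B$ over $A$ is $p$-independent in $\mathbb K$ over $N$, then $NB$ is good.

Indeed, the union of $S$ with a $p$-basis of $N$ is $p$-independent in $\mathbb K$ and $p$-spans $NB$.

**Claim 1.** *Let $R\subseteq\mathbb V$ be a small ring with fraction field $C$, and let $\delta>vC$. Let $h:R\to\mathbb V$ be a homomorphism with $v(h(b)-b)>\delta$ for all $b$ in a generating set of $R$. Then $h$ extends to a $\mathbb V$-elementary map on $C$.*

Let $w$ be the coarsening of $v$ given by the convex hull of $vC$. It is trivial on $C$, and $h$ is congruent to the identity modulo $\mathfrak m_w$. So $h$ extends to $C$ with the same property.

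The $w$-residue map is Galois-equivariant, and it identifies both $\bar C$ and $\overline{hC}$ with the algebraic closure of $Cw$. This gives an equivariant isomorphism $\bar h:\bar C\to\overline{hC}$ extending $h$, with $\bar h(b)/b\in1+\mathfrak m_w\subseteq1+\mathfrak m_v$ for $b\neq 0$. Apply Proposition 4.2.

**Claim 2.** *Let $A\subseteq N$ be good. Let $B\subseteq\mathbb V$ be a small separable extension of $A$, with $p$-basis $S$ over $A$. If $[\mathbb K:\mathbb K^p]$ is finite, assume $S=\emptyset$. Then for every $\delta$ there is a field embedding $h:B\to\mathbb K$ over $A$ such that $v(h(b)-b)>\delta$ for all $b\in B$, and $h(S)$ is $p$-independent in $\mathbb K$ over $N$.*

By compactness, it suffices to treat finitely many elements $b$ and a finite $S_0\subseteq S$. They lie in a subfield $B_0=A(x,y)$, where $x$ is a finite separating transcendence basis and $y$ is separably algebraic over $A(x)$.

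By density and saturation, choose $x'$ in $\mathbb K$ close to $x$ and algebraically independent over $A$. If $[\mathbb K:\mathbb K^p]$ is infinite, choose $x'$ to be $p$-independent over $N$, which implies algebraic independence. This is possible one coordinate at a time, because $\mathbb K^p$ together with a small set generates a proper subfield, and a proper subfield contains no open ball.

If $x'$ is close enough to $x$, Hensel's lemma extends $x\mapsto x'$ to an embedding $h:B_0\to\mathbb V$ that moves the given elements by values greater than $\delta$. Its image lies in $\mathbb K$, since $h(y)$ is separable over $\mathbb K$.

In the infinite case, the map $\Omega^1_{hB_0/A}\otimes\mathbb K\to\Omega^1_{\mathbb K/N}$ sends the basis $dx'$ to an independent family. It is therefore injective, so $h(S_0)$ is $p$-independent over $N$.

**Claim 3.** *A $\mathbb V$-elementary isomorphism $f:A\to A'$ between good fields is $\mathbb K$-elementary.*

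These maps form a back-and-forth system. Given $c\in\mathbb K$, choose a good $B\supseteq A(c)$ and extend $f$ to a $\mathbb V$-elementary map $f':B\to\mathbb V$. Apply Claim 2 to $f'B/A'$, with $N=A'$ and $\delta>v(f'B)$. Then $hf'$ is $\mathbb V$-elementary by Claim 1, and its image is good by (∗).

**Conclusion.** Suppose $\varphi(x,y)$ has TP₂ in $\mathbb K$, with all variables in the field sort. Take a witnessing array $(b_{ij})$, with $i<|T|^+$ and $j<\omega$, and a tuple $c$ realizing its first column. By Ramsey's theorem we may assume that, in the language of $T$, the rows are mutually indiscernible and $(b_{i0})_i$ is indiscernible over $c$.

Let $M$ be the $\mathbb K$-part of the Skolem hull of $(b_{i0})_{i<\omega}$. Define $B$ in the same way from $Mc$, and $N_{ij}$ from $Mb_{ij}$ for $i\ge\omega$. Enumerate these fields by Skolem terms. They are all good.

By indiscernibility, $\mathrm{tp}(N_{i0}/B)$ is finitely satisfiable in $M$. So $N_{i0}$ and $B$ are linearly disjoint over $M$, and a $p$-basis of $B$ over $M$ remains $p$-independent in $\mathbb K$ over $N_{i0}$. By (∗), $N_{i0}B$ is good.

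Let $q_i(X,N_{i0})$ be the type of $B$ over $N_{i0}$ in the valued field $\mathbb V$. For some $i\geq\omega$, the set $\bigcup_jq_i(X,N_{ij})$ is consistent. Otherwise, by pigeonhole, infinitely many rows would be $k$-inconsistent for the same formula and the same $k$, giving TP₂ in $\mathbb V$.

Fix such an $i$ and a realization $B'\subseteq\mathbb V$. Let $N$ be a good field containing all the $N_{ij}$, $j<\omega$. Apply Claim 2 to $B'/M$, with this $N$ and with $\delta>v(NB')$, to obtain $h:B'\to\mathbb K$.

For each $j$, the ring generated by $N_{ij}$ and $B'$ is $N_{ij}\otimes_MB'$. Claim 1 applies to $\mathrm{id}\otimes h$, so the composite
$$N_{i0}B\longrightarrow N_{ij}B'\longrightarrow N_{ij}h(B')$$
is $\mathbb V$-elementary. Its domain and image are good by (∗). By Claim 3 it is $\mathbb K$-elementary.

The image of $c$ does not depend on $j$, and it satisfies $\varphi(x,b_{ij})$ for every $j$. This contradicts the inconsistency of row $i$. ∎

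## 8. Proofs of Theorems A and C

Pure ordered abelian groups are NIP [GS], hence NTP₂. The "only if" directions of Theorems A and C(1) hold by interpretability.

**Proof of Theorem A.** There is nothing to prove for the trivial valuation. Residue characteristic 0 is known, including the version with extra structure [Ch, CH, JS]. In mixed characteristic the field is tame, and Corollary 6.2 applies.

In characteristic $p$, a nontrivially valued separably tame field is dense in its perfect hull, and that hull is tame [K3, §3]. By density the two fields have the same RV. Apply Corollary 6.2 to the perfect hull, and then Proposition 7.1. ∎

**Proof of Theorem C.** (1) A nontrivially valued field of characteristic $p$ with finitely many Artin–Schreier extensions is dense in its perfect hull [K5]. Here the perfect hull is bounded, and it is nearly tame by Lemma 2.2(b). Apply Corollary 6.2 and Proposition 7.1.

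(2) Let $K/\mathbb F_p((t))$ be algebraic. Its residue field is finite or a bounded PAC field [FJ]. So the residue field is simple [CP], hence NTP₂. If $K$ is bounded, it is therefore NTP₂ as a valued field by (1).

Conversely, suppose the pure field $K$ is NTP₂. By (F5), every open subgroup of $G_K$ has finitely many open normal subgroups of index $p$. Let $P$ be the wild inertia group. The quotient $G_K/P$ is procyclic-by-procyclic, so it has finitely many open subgroups of each index.

Let $H$ be an open normal subgroup of $G_K$ of index at most $n$. There are finitely many possibilities for $HP$. Since $HP/H$ is a $p$-group, $H$ is reached from $HP$ in at most $n$ steps, each passing to a normal subgroup of index $p$. So there are finitely many possibilities for $H$, and $K$ is bounded.

(3) Let $\sigma\ne1$ lie in the wild inertia group of $\mathbb F_p((t))$, and let $K$ be its fixed field in the algebraic closure. Then $K$ is perfect and henselian, with residue field $\overline{\mathbb F}_p$ and value group $\mathbb Q$.

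The group $G_K$ is a nontrivial procyclic pro-$p$ group. So $K$ is bounded and has a Galois extension of degree $p$, which is necessarily immediate. By Lemma 2.2(b), $K$ is nearly tame. Theorem B and formula (1) give $\mathrm{bdn}(K)=1$. ∎
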